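\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Freedman's Girth Theorem without Complexity Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming $P^{\#P}\neq NP$, Freedman proved that some link diagrams cannot be made logarithmically thin by a polynomial amount of isotopy and $4r$-fold twisting. We prove this by counting crossings modulo $2$. The proof needs neither the complexity assumption nor the bound on the number of moves, so it also establishes the stronger statement that he conjectured.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of a theorem on links that was first obtained from a conjecture in computer science. In \cite{Freedman}, Freedman adopted $P^{\#P}\neq NP$ as an axiom and deduced his Theorem A, which limits how thin a link can be made by twisting it along disks. His argument combines three things: the invariance of a value of the Jones polynomial under the twists, Vertigan's theorem that this value is $\#P$-hard, and an algorithm from topological quantum field theory that evaluates it quickly on thin diagrams. Cui, Freedman and Wang \cite{CFW} later derived a version of the theorem along the same lines from $BQP\not\subseteq NP$. We know of no earlier unconditional proof.

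Our argument is as follows. Take $n$ circles, every two of which have odd linking number. The twists preserve this property, so any two of the circles cross in every diagram that can be reached. Their ranges of heights are therefore pairwise overlapping intervals, and some horizontal line meets all $n$ circles. But the initial diagram needs only $n(n-1)$ crossings.

Both ingredients are old. Equivalence under twisting goes back to Fox \cite{Fox}, and the effect of a twist on linking numbers is classical \cite[Chapter 9]{Rolfsen}. The closest precedent for the geometric step is due to Izmestiev \cite{Izmestiev}. Following Cantarella, Kuperberg, Kusner and Sullivan \cite{CKKS} in the use of Helly's theorem, he showed that for $n$ pairwise linked curves there is a point such that every plane through it meets at least $3n/5$ of them. He applied this to the same torus links that we use. We need only horizontal planes, and hence only Helly's theorem for intervals, which is immediate. Our contribution is the observation that these two facts together prove Theorem A. Both are proved below in the form needed.

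\section{Theorem A}

The definitions are those of \cite{Freedman}. Links are smooth, lie in $\R^3$, and may have any finite number of components. A diagram $D$ is drawn in the $xz$-plane, with finitely many transverse crossings and with the height $z$ a Morse function on each component. Its \emph{girth} $g(D)$ is the largest number of points in which a horizontal line meets it. Its \emph{complexity} is
\[
c(D)=\tfrac12\bigl(\#\text{crossings}+\#\text{local maxima}+\#\text{local minima}\bigr).
\]

Fix an integer $r\geq1$. A \emph{twist move} on a link $L$ is a $\pm\frac1{4r}$-Dehn surgery on an unknot disjoint from $L$. Equivalently, the strands of $L$ passing through a disk bounded by the unknot receive $4r$ full twists in either direction. After an isotopy that makes the disk small and horizontal, these strands appear in a diagram as $m$ adjacent vertical arcs, for some $m$. The move replaces the arcs by the braid $\tau_m^{\pm4r}$, where
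\[
\tau_m=(\sigma_1\sigma_2\cdots\sigma_{m-1})^m
\]
is the full twist, written in the usual braid generators. We write $D\sim_r D'$ if the links represented by $D$ and $D'$ are related by a finite sequence of isotopies and twist moves.

Freedman also defines $dist_r(D,D')$, the least total cost of a sequence of diagram moves from $D$ to $D'$. A twist move on $m$ strands costs $2rm(m-1)$, a first Reidemeister move costs $\frac32$, and any other Reidemeister or Morse move costs $1$. We need this quantity only to state his theorem.

\begin{theoremA}
Let $r\geq5$ be an integer with $r\neq6$, let $p$ be a polynomial, and let $b,b'>0$. There is a diagram $D$ such that every $D'\sim_r D$ satisfies
\[
g(D')>b\log c(D)+b'\qquad\text{or}\qquad dist_r(D,D')>p(c(D)).
\]
\end{theoremA}

It is conjectured in \cite[\S2]{Freedman} that $D$ can be chosen so that the first inequality always holds. We prove this with explicit diagrams whose girth cannot be lowered at all. Let $D_n$ be the closure of $\tau_n$, drawn with the braid running vertically and with $n$ nested return arcs beside it, each having one maximum and one minimum. This is the standard diagram of the $(n,n)$-torus link, and it has girth $2n$.

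\begin{theoremB}
Let $r\geq1$ and $n\geq2$. Then $c(D_n)=n(n+1)/2$, and every $D'\sim_r D_n$ satisfies $g(D')\geq2n$.
\end{theoremB}

\section{A Linking Number Reminder}

Let $K$ and $K'$ be distinct components of a diagram. Their \emph{linking number modulo $2$} is the parity of the number of crossings at which $K$ passes over $K'$. It is an isotopy invariant by Reidemeister's theorem, which says that diagrams of isotopic links are related by planar isotopy and the three Reidemeister moves. Indeed, the first move involves only one component, the second changes the count by $0$ or $\pm2$, and the third leaves it unchanged. Call a diagram \emph{odd} if each component passes over each other component an odd number of times.

We use one property of the full twist.
\begin{itemize}
\item[$(*)$] In $\tau_m$, and also in $\tau_m^{-1}$, every strand ends in its starting position and passes over every other strand exactly once.
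\end{itemize}
To see this, note that the block $\sigma_1\cdots\sigma_{m-1}$ carries the leftmost strand over all the others to the rightmost position. In $m$ such blocks each strand takes one turn, and the original order is restored. For $\tau_m^{-1}$, exchange left and right.

\section{Odd Linking Implies Theorem A}

\begin{lemma}\label{parity}
If $D$ is an odd diagram with $n$ components and $D'\sim_r D$, then $D'$ is an odd diagram with $n$ components.
\end{lemma}

\begin{proof}
Isotopy preserves the components and their linking numbers modulo $2$, so it suffices to check that inserting $\tau_m^{\pm4r}$ does too. By $(*)$, each strand is reconnected to itself, so the components are preserved. Suppose that $k$ of the $m$ strands belong to $K$, and that $k'$ belong to another component $K'$. By $(*)$, the insertion adds $4rkk'$ crossings of $K$ over $K'$, which is an even number.
\end{proof}

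\begin{lemma}\label{level}
An odd diagram with $n$ components has girth at least $2n$.
\end{lemma}

\begin{proof}
Let the components be $K_1,\dots,K_n$, and let $u_i<v_i$ be the least and greatest heights on $K_i$. If $i\neq j$, then $K_i$ and $K_j$ cross, because the diagram is odd. The height $h$ of such a crossing satisfies $u_i\leq h\leq v_j$. Equality cannot hold in both places, since both strands would then be horizontal at a transverse crossing. Hence $u_i<v_j$ for all $i$ and $j$, and we can choose $t$, not the height of any crossing, with
\[
\max_i u_i<t<\min_j v_j .
\]
Each $K_i$ is a closed curve with points on both sides of the line $z=t$, so it meets this line at least twice. The line contains no crossing, so these $2n$ points are distinct.
\end{proof}

\begin{proof}[Proof of Theorems B and A]
By $(*)$, the diagram $D_n$ has $n$ components, each passing over each of the others exactly once. Thus $D_n$ is odd and has $n(n-1)$ crossings. It has $n$ maxima and $n$ minima, so $c(D_n)=n(n+1)/2$. By Lemmas \ref{parity} and \ref{level}, every $D'\sim_r D_n$ has girth at least $2n$. This proves Theorem B.

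Given $b,b'>0$, choose $n\geq2$ so large that $2n>b\log(n^2)+b'$, and put $D=D_n$. Since $c(D)\leq n^2$, every $D'\sim_r D$ satisfies
\[
g(D')\geq2n>b\log c(D)+b',
\]
whatever the value of $dist_r(D,D')$. This proves Theorem A, together with its conjectured strengthening.
\end{proof}

\section{Conclusion}

Theorem A needs no complexity axiom. It holds for every $r\geq1$ and for any number of moves, and the same diagrams $D_n$ serve for all $r$. For these diagrams the logarithmic bound improves to $g(D')\geq2\sqrt{c(D_n)}$.

The proof uses the freedom, which Theorem A allows, to choose a link with many components. It says nothing about the variant in which $D$ is required to be a knot, or about other moves that preserve a Jones evaluation but change linking numbers modulo $2$. Those are natural places to look for a topological statement that is harder to separate from complexity theory.

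\begin{thebibliography}{9}

\bibitem{CKKS}
J.~Cantarella, G.~Kuperberg, R.~B. Kusner, and J.~M. Sullivan.
\newblock The second hull of a knotted curve.
\newblock {\em Amer. J. Math.}, 125(6):1335--1348, 2003.

\bibitem{CFW}
S.~X. Cui, M.~H. Freedman, and Z.~Wang.
\newblock Complexity classes as mathematical axioms II.
\newblock {\em Quantum Topol.}, 7(1):185--201, 2016. arXiv:1305.6076.

\bibitem{Fox}
R.~H. Fox.
\newblock Congruence classes of knots.
\newblock {\em Osaka Math. J.}, 10:37--41, 1958.

\bibitem{Freedman}
M.~H. Freedman.
\newblock Complexity classes as mathematical axioms.
\newblock {\em Ann. of Math. (2)}, 170(2):995--1002, 2009. arXiv:0810.0033.

\bibitem{Izmestiev}
I.~Izmestiev.
\newblock On the hull numbers of torus links.
\newblock arXiv:math/0412139, 2004.

\bibitem{Rolfsen}
D.~Rolfsen.
\newblock {\em Knots and Links}.
\newblock Publish or Perish, Berkeley, CA, 1976.

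\end{thebibliography}

\end{document}
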